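# Trotter algorithms of arbitrary weak order for dissipative particle dynamics, at a cost linear in the number of particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper deals with the time discretization of dissipative particle dynamics (DPD) beyond weak order two. For smooth interactions of finite range and every integer $q\ge1$, we derive an explicit, momentum-conserving Trotter algorithm of weak order $q$. It alternates deterministic steps with pair kicks whose signs are correlated inside the cells of a checkerboard. The number of force sweeps per step depends on the occupancy of a cell, but not on the number $N$ of particles. With suitable cut-offs, we then prove an error bound $h^{q-o(1)}$ in the time step $h$, uniform in $N$, for local observables and their time correlations in equilibrium. An accuracy $\varepsilon$ thus costs $N\varepsilon^{-1/q-o(1)}$ operations, against the $N\varepsilon^{-1/2}$ expected of second-order algorithms. The constants are large, and the gain is asymptotic.

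## 1. Introduction

DPD [1,2] is a standard thermostat for simulations in which hydrodynamics matters, because its friction and noise act between pairs and conserve momentum. Thalmann and Farago [3] used Trotter and Magnus expansions to derive two DPD algorithms of weak order two, called ABA and BAB. To our knowledge, no DPD algorithm published before or since has a higher order. Higher orders are available for general stochastic equations, but the constructions treat all the noises together, and DPD has one noise for every interacting pair.

Our first purpose is to remove this limitation. Within a given order in the time step, the noise of a pair affects only a bounded region. We use this fact to reach every weak order with a number of force sweeps that does not grow with the system.

Our second purpose is to control the accumulated error. A linear cost per step is of little use if the step must shrink as $N$ grows. Standard convergence theorems do not exclude this, since a large fluid always contains some very fast particles and some very dense spots. We prove a bound that is independent of $N$.

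Section 2 recalls the model and the existing schemes, and Section 3 sets up the operator formalism. The algorithm is derived in Section 4. Section 5 gives the error bound and discusses its limits. The longer proofs are in four appendices.

## 2. The model and the existing discretization schemes

Consider $N$ particles of unit mass in a periodic cube $\Lambda$ of side $\ell>2$, in dimension $d$. The interaction range is the unit of length. Write $\mathbf r_{ij}=\mathbf r_i-\mathbf r_j$, $\mathbf f=-\nabla U$ and $\mathbf g(\mathbf r)=w(|\mathbf r|)\,\mathbf r/|\mathbf r|$. The dynamics is

$$
\begin{aligned}
d\mathbf r_i&=\mathbf p_i\,dt,\\
d\mathbf p_i&=\sum_{j\ne i}\Big\{\big[\mathbf f(\mathbf r_{ij})-\gamma\,\mathbf g(\mathbf r_{ij})\,\mathbf g(\mathbf r_{ij})\cdot(\mathbf p_i-\mathbf p_j)\big]dt+\sigma\,\mathbf g(\mathbf r_{ij})\,dW_{ij}\Big\}.
\end{aligned}\tag{1}
$$

Here $\sigma^2=2\gamma k_BT$, and the $W_{ij}=W_{ji}$ are independent Wiener processes. The canonical distribution is stationary [2].

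We assume that the radial potential $U$ is nonnegative, and that $U$ and $\mathbf g$ are smooth and vanish for $|\mathbf r|\ge1$. In particular $w(0)=0$, as recommended in Ref. [3]. The ideal gas is included.

The algorithms of Refs. [3–6] are splittings of order at most two. There is a structural reason for this. Products of the semigroups of the separate terms, taken with positive times, cannot in general reach order three [7]. Fourth-order Langevin schemes [8] and third-order Runge–Kutta schemes [9] exist for constant noise coefficients. Recent general-purpose methods that apply to (1) have strong order $3/2$ [10] or weak order two [11].

Cubature on Wiener space [12] reaches every order. It replaces the Wiener processes by a finite table of paths with positive weights. Explicit formulas for an arbitrary number of noises stop at weak order three [13]. Beyond that order, tables are computed by linear programming [14,15], and we know of no published bound on the number of pieces of their paths that is independent of the number of noises. We shall use such a table for one cell only.

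## 3. Mathematical preamble

### 3.1 Algebraic formulation

The generator of (1) is

$$
L=V_0+\tfrac12\sum_aV_a^2,\qquad V_a=\sigma\,\mathbf g(\mathbf r_{ij})\cdot(\partial_{\mathbf p_i}-\partial_{\mathbf p_j}),
$$

where $a=(i,j)$, $i<j$, labels the pairs, and $V_0$ is the deterministic vector field, friction included. Our operators act on observables, so the earliest operation stands on the left of a product.

The $V_a$ differentiate only momenta and have coefficients that depend only on positions. Hence $\exp(\sum_a\xi_aV_a)$ is an explicit *kick*: each pair exchanges the momentum $\xi_a\sigma\mathbf g(\mathbf r_{ij})$ at fixed positions.

Fix an integer $q\ge1$. Operators depending on a time step $\tau$ are expanded as formal series in $\sqrt\tau$, and $\equiv$ denotes equality up to terms of order $\tau^{q+1}$. An algorithm with transition operator $Q(\tau)$ has weak order $q$ if $Q(\tau)\equiv e^{\tau L}$.

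### 3.2 Chronological exponentials

Single out a group $\mathcal A$ of pairs, and write $L=L'+\frac12\sum_{a\in\mathcal A}V_a^2$. Define

$$
V_a(s)=e^{sL'}V_ae^{-sL'}=\sum_{l\ge0}\frac{s^l}{l!}\,\mathrm{ad}^l_{L'}V_a,\qquad \mathrm{ad}_{L'}X=[L',X].
$$

Differentiating $e^{sL}e^{-sL'}$ with respect to $s$ gives

$$
e^{\tau L}=\mathrm T\exp\Big(\tfrac12\int_0^\tau\sum_{a\in\mathcal A}V_a(s)^2ds\Big)\,e^{\tau L'}.\tag{2}
$$

Now replace the noise of these pairs by $n$ kicks with signs $\epsilon_{ka}=\pm1$, applied at the times $\tau t_k$, where $t_k=(k-1)/n$. Moving the factors $e^{\tau L'/n}$ to the right gives

$$
\prod_{k=1}^n\Big[e^{\sqrt{\tau/n}\sum_a\epsilon_{ka}V_a}\,e^{\tau L'/n}\Big]=\Big[\prod_{k=1}^ne^{\sqrt{\tau/n}\sum_a\epsilon_{ka}V_a(\tau t_k)}\Big]e^{\tau L'}.\tag{3}
$$

Put

$$
Z_{al}=\frac{\tau^{l+1/2}}{l!}\,\mathrm{ad}^l_{L'}V_a,\qquad Z_a(t)=\sum_{l=0}^qt^lZ_{al}.
$$

Up to terms of order $\tau^{q+1}$, the prefactors of $e^{\tau L'}$ in (2) and (3) are respectively

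$$
\mathcal E=\mathrm T\exp\Big(\tfrac12\int_0^1\sum_aZ_a(t)^2dt\Big),\qquad
\mathcal K(\epsilon)=\prod_{k=1}^n\exp\Big(n^{-1/2}\sum_a\epsilon_{ka}Z_a(t_k)\Big).\tag{4}
$$

### 3.3 A table of signs for one group of pairs

With independent signs, the average of $\mathcal K$ differs from $\mathcal E$ by terms of order $1/n$. Correlations between the signs can cancel this difference.

**Lemma.** *There is a constant $C$, depending only on $q$, with the following property. For every $m\ge1$ there are an integer $n\le Cm^C$ and a probability distribution on at most $Cm^C$ arrays $\epsilon\in\{\pm1\}^{n\times m}$, such that $\langle\mathcal K(\epsilon)\rangle$ and $\mathcal E$ have the same coefficient on every product of at most $2q+1$ non-commuting symbols $Z_{al}$, with $1\le a\le m$ and $0\le l\le q$. This table can be computed in expected time polynomial in $m$.*

This is a version of the cubature theorem [12]. Reweighting random walks by linear programming is the method of Ref. [15], and locating the target in a random convex hull through moment inequalities comes from Ref. [14]. Since we need the polynomial bounds, Appendix A gives a proof.

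Each $Z_{al}$ is at least of order $\sqrt\tau$, so the lemma gives $\langle\mathcal K\rangle\equiv\mathcal E$ for any group of at most $m$ pairs. Spare columns of the table are ignored. The table does not depend on $L'$, on $\tau$ or on the forces.

## 4. Dissipative particle dynamics at any order

### 4.1 Cells and colours

Take reference positions $\mathbf r_i^0$, a radius $R\ge1$, and a neighbour list containing only pairs with $|\mathbf r^0_{ij}|\le R$. Restrict the generator to the listed pairs. Say that an operator *involves* a particle if it depends on, or differentiates, the coordinates of that particle. We shall use the following property.

> **(L)** Each $V_a$, and each of the terms that make up $V_0$, involves a set of particles whose reference positions have diameter at most $3R$.

This holds for (1), and it will also hold for the modified equations of Section 5.

Let $b=6(q+1)R$. If $\ell>2b$, cut each side of the box into an even number of equal parts, of length in $(b,2b]$. Colour the resulting cells with $2^d$ colours, according to the parities of their indices. Two cells of the same colour are then more than $b$ apart. If $\ell\le2b$, use a single cell.

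Assign the pair $a=(i,j)$ to the cell containing $\mathbf r_i^0$. Let $m$ bound the number of pairs in a cell, and take the corresponding table, with its $n$ kicks.

### 4.2 Derivation of the algorithm

Fix an explicit Runge–Kutta method of order $q$; such methods exist for every $q$ [16]. The procedure $\mathrm{Step}(c,\tau)$ is defined recursively.

| Case | $\mathrm{Step}(c,\tau)$ |
|---|---|
| $c=0$ | Make one Runge–Kutta step of length $\tau$ for the field $V_0$. |
| $c\ge1$ | (a) Each cell of colour $c$ draws an array $\epsilon$ from the table, independently. |
| | (b) For $k=1,\dots,n$: kick all pairs of colour $c$ with $\xi_a=\sqrt{\tau/n}\,\epsilon_{ka}$, then call $\mathrm{Step}(c-1,\tau/n)$ with fresh random numbers. |

One time step of the algorithm is $\mathrm{Step}(2^d,h)$.

**Result 1.** *Under (L), this algorithm has weak order $q$. It conserves total momentum exactly and uses no derivative of the forces. One step takes at most $Cm^C$ sweeps over the list, where $C$ depends only on $q$ and $d$.*

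To prove this, let $L_c$ be the generator that contains $V_0$ and the noises of colours $1,\dots,c$. Let $Q_c(\tau)$ be the transition operator of $\mathrm{Step}(c,\tau)$. We show by induction that

$$
Q_c(\tau)\equiv e^{\tau L_c}.\tag{5}
$$

For $c=0$ this is the order of the Runge–Kutta method. Suppose that it holds for $c-1$. The inner calls use fresh random numbers, so each may be replaced by $e^{\tau L_{c-1}/n}$. Equation (3), with $L'=L_{c-1}$ and $\mathcal A$ the pairs of colour $c$, then gives

$$
Q_c(\tau)\equiv\langle\mathcal K(\epsilon)\rangle\,e^{\tau L_{c-1}}.
$$

Operators that involve disjoint sets of particles commute. By (L), each commutator with $L_{c-1}$ therefore extends the region involved by at most $3R$. For $a=(i,j)$ and $l\le q$, the operator $Z_{al}$ thus involves only particles whose reference positions are within $3(q+1)R=b/2$ of $\mathbf r_i^0$.

It follows that the $Z_{al}$ belonging to different cells of colour $c$ commute. Both expressions in (4) then factorize over these cells. Since the cells draw their arrays independently, the lemma gives

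$$
\langle\mathcal K\rangle=\prod_{\text{cells}}\langle\mathcal K_{\text{cell}}\rangle\equiv\prod_{\text{cells}}\mathcal E_{\text{cell}}=\mathcal E .
$$

Together with (2), this proves (5).

Kicks conserve momentum, and so do Runge–Kutta steps, which preserve linear invariants. One time step contains $n^{2^d}$ Runge–Kutta steps and $n+n^2+\dots+n^{2^d}$ kicks. This completes the proof.

For the unmodified dynamics (1), take the current positions as reference and list all pairs within distance $R$. The restricted generator coincides with $L$ near the current phase point, so the order conditions for (1) hold at that point. This is the sense in which ABA and BAB have order two [3], and Result 1 extends it to every order.

## 5. Large systems and discussion

### 5.1 Implementation with cut-offs

We now fix a time horizon $t_*>0$ and introduce a parameter $K\ge3$, which caps both speeds and local densities.

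Call a particle *crowded* if more than $K$ others lie within distance 1 of it at time zero. Put $R=1+2Kt_*$. List the pair $(i,j)$, and write $i\sim j$, if neither particle is crowded and $|\mathbf r_{ij}(0)|\le R$. The list is kept for the whole run, with the initial positions as reference.

A set of diameter 1 contains at most $K+1$ uncrowded particles. Each particle therefore has at most $CK^{d+1}$ listed neighbours, and we may take $m$ of order $K^{2d+2}$.

Let $\chi$ be smooth, with values in $[0,1]$, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Define

$$
\psi(\mathbf r)=2^d\Big[1+\frac{\ell^2}{\pi^2}\sum_{\alpha=1}^d\sin^2\frac{\pi r_\alpha}{\ell}\Big]^{-d}.
$$

This function is at least 1 for $|\mathbf r|\le1$ and at most $2^d$ everywhere. Uniformly in $\ell>2$, it satisfies $\int_\Lambda\psi\le C$ and $|\nabla^k\psi|\le C_k\psi$. Set

$$
\mathbf v_i=\chi\big(|\mathbf p_i|^2/K^2\big)\mathbf p_i,\qquad
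\nu_i=\sum_{j\sim i}\psi(\mathbf r_{ij}),\qquad
s_{ij}=\chi(\nu_i/K)\,\chi(\nu_j/K).\tag{6}
$$

The modified equations are obtained from (1) in three steps:

1. Keep only the listed pairs.
2. Replace $\mathbf p$ by $\mathbf v$ on the right-hand sides.
3. Multiply each term in braces by $s_{ij}$.

Call the resulting generator $L_K$. Momentum is still conserved, the noise coefficients still depend only on positions, and (L) holds. We apply the algorithm of Section 4 to $L_K$.

### 5.2 An error bound independent of the number of particles

Consider an observable attached to particle 1,

$$
\phi=\varphi_1(\mathbf r_1,\mathbf p_1)+\sum_{j\ne1}\varphi_2(\mathbf r_1,\mathbf p_1,\mathbf r_j,\mathbf p_j).
$$

The functions $\varphi_1$ and $\varphi_2$ are smooth, and $\varphi_2$ vanishes for $|\mathbf r_{1j}|\ge1$. They and their derivatives grow at most polynomially in the momenta, with bounds independent of $\ell$. The simulation measures $\phi_K$, which is the same expression with $\mathbf v$ in place of $\mathbf p$ and with the sum restricted to $j\sim1$.

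From now on, $C$ and $c_0$ denote positive constants that may change from line to line. They may depend on $q$, $d$, $t_*$, the density bound $\rho$ below, the parameters and functions in (1), and the bounds on $\varphi_1,\varphi_2$. They never depend on $N$, $\ell$, $K$ or $h$.

**Result 2.** *Let $N\le\rho\ell^d$, and draw $x_0$ from the canonical distribution. Let $x_t$ be the solution of the unmodified equations (1), and $\hat x_t$ the numerical trajectory, both started at $x_0$. For $K\ge3$, $h\le1$ and $t=kh\le t_*$,*

$$
\big\|\,\langle\phi_K(\hat x_t)\mid x_0\rangle-\langle\phi(x_t)\mid x_0\rangle\,\big\|_{L^2}\le e^{CK}\big(h^q+e^{-c_0K\log K}\big).\tag{7}
$$

*Each time step costs at most $NK^C$ operations.*

For small $h$, choose

$$
K=\frac{\log(1/h)}{\sqrt{\log\log(1/h)}}.
$$

Then $e^{CK}=h^{-o(1)}$, while $e^{-c_0K\log K}$ is smaller than every power of $h$. The error is therefore at most $h^{q-o(1)}$, and

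$$
\text{cost of a trajectory with bias at most }\varepsilon\ \le\ N\varepsilon^{-1/q-o(1)}.\tag{8}
$$

The $o(1)$ terms are uniform in $N$. Building the table and the list does not change (8) in expectation.

By the Cauchy–Schwarz inequality, the same accuracy holds for every correlation $\langle\Psi(x_0)\phi(x_t)\rangle$ with $\langle\Psi^2\rangle$ bounded. This covers the velocity autocorrelation function, as well as the kinetic temperature and smoothed pair distributions within the interaction range.

The proof rests on three estimates. Condition on $x_0$, which fixes the list, and put $u_t=e^{tL_K}\phi_K$. For a tangent vector $y=(\delta\mathbf r_i,\delta\mathbf p_i)_i$, set

$$
|y_i|=K|\delta\mathbf r_i|+|\delta\mathbf p_i|,\qquad \|y\|_\infty=\max_i|y_i|.
$$

Let $\|u\|_k$ be the supremum, over phase space and $0\le j\le k$, of the norm of $D^ju$ as a multilinear form for $\|\cdot\|_\infty$. Let $Q$ be the transition operator of one step. Appendices B, C and D prove respectively, for $t\le t_*$ and a suitable constant $C_1$,

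$$
\|u_t\|_{2q+2}\le e^{CK},\tag{9}
$$

$$
\sup|Qu-e^{hL_K}u|\le K^Ch^{q+1}\|u\|_{2q+2}\qquad(h\le K^{-C_1}),\tag{10}
$$

$$
\big\|u_t(x_0)-\langle\phi(x_t)\mid x_0\rangle\big\|_{L^2}\le e^{CK-c_0K\log K}.\tag{11}
$$

Now write

$$
Q^k\phi_K-u_{kh}=\sum_{j=0}^{k-1}Q^j\big(Q-e^{hL_K}\big)u_{(k-1-j)h}.
$$

The Markov operator $Q$ does not increase the supremum norm. By (9) and (10), the sum is therefore at most $e^{CK}h^q$ when $h\le K^{-C_1}$. For larger $h$ the same bound follows from $|\phi_K|\le K^C$, after increasing $C$. Adding (11) proves (7).

The cost follows from Result 1, since $m\le K^C$ and the list contains at most $NK^C$ pairs.

### 5.3 Comparison with other existing algorithms

Even granting them an error constant independent of $N$, the second-order algorithms [3–6] need a cost of order $N\varepsilon^{-1/2}$. Equation (8) improves this exponent for every $q\ge3$. There is no conflict with the barrier of Ref. [7], because successive kicks are correlated.

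Extrapolation [17] also raises the order of computed averages. It does so by combining several runs with weights of both signs, and it produces no trajectory of higher accuracy. Here all weights are probabilities, and the output is a single momentum-conserving trajectory.

Several ingredients have precedents besides the table. The recursion has the form of a multiple time step method [18], although our levels separate regions of space rather than slow and fast forces. Locality is used to reduce the cost of simulating quantum lattices [19], including dissipative ones [20]. Controlling fast particles through the equilibrium measure, and bounding the spread of a perturbation, are classical ideas for infinite systems [21]. What we add is the cancellation (5) for the DPD noise and the uniform bound (7) for a fluid of moving particles.

### 5.4 Discussion

The results have three limits.

First, the constants are very large. Appendix A takes $n$ of order $m^{(2q+1)(3q+3)}$, and one step contains of order $n^{2^d}$ sweeps. We have not optimized these exponents and have run no simulations. We do not claim an advantage over ABA at the accuracies used in practice.

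Second, smoothness is essential to the proofs. The weight $w(r)=1-r$ is singular at the origin and has a kink at the cut-off. It lies outside our assumptions, as it lies outside those of the expansions in Ref. [3].

Third, Result 2 concerns a finite time interval and an equilibrium start. It says nothing about the stationary distribution of the algorithm.

## 6. Conclusion

Weak order two is not a limit for DPD algorithms of linear cost. Every order can be reached by correlating the signs of the kicks inside a cell, and by nesting the time steps of the colours of a checkerboard. Once speeds and densities are capped at a level slightly below $\log(1/h)$, the error on local observables is $h^{q-o(1)}$, however large the system. Finding short tables that make the first few orders economical remains an open problem.

## Appendix A. Construction of the table

In this appendix, constants depend only on $q$. Let $\alpha=((a_1,l_1),\dots,(a_r,l_r))$ run over the words of length $1\le r\le2q+1$. Their number is $M\le Cm^{2q+1}$.

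The coefficient of $Z_{a_1l_1}\cdots Z_{a_rl_r}$ in $\mathcal K(\epsilon)$ is

$$
J_\alpha(\epsilon)=n^{-r/2}\sum_{k_1\le\dots\le k_r}\theta(k)\prod_{i=1}^rt_{k_i}^{\,l_i}\,\epsilon_{k_ia_i},
$$

where $1/\theta(k)$ is the product of the factorials of the multiplicities in $(k_1,\dots,k_r)$. The coefficient $\mu_\alpha$ in $\mathcal E$ vanishes for odd $r$. For $r=2s$ it is

$$
\mu_\alpha=2^{-s}\int_{0<z_1<\dots<z_s<1}\ \prod_{i=1}^s\delta_{a_{2i-1},a_{2i}}\,z_i^{\,l_{2i-1}+l_{2i}}\,dz .
$$

We must place the vector $\mu$ in the convex hull of the vectors $J(\epsilon)$.

**Moments for independent signs.** Let $\langle\cdot\rangle_0$ be the average over independent symmetric signs. A product of signs has zero average unless every time index occurs an even number of times. Among the tuples of $4r$ indices, at most $Cn^{2r}$ have this property.

For $r=2s$, the terms of $\langle J_\alpha\rangle_0$ with $k_1=k_2<k_3=k_4<\cdots$ form a Riemann sum for $\mu_\alpha$. The other surviving tuples contain at most $s-1$ distinct indices. For odd $r$ the average vanishes. Hence

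$$
\langle J_\alpha^4\rangle_0\le C,\qquad|\langle J_\alpha\rangle_0-\mu_\alpha|\le C/n.\tag{A1}
$$

**A lower bound in every direction.** Let $X=J-\mu$ and $Y=\lambda\cdot X$, with $|\lambda|=1$. Let $\lambda^{(r)}$ be the part of $\lambda$ on words of length $r$, and let $Y_r$ be the part of $Y$ coming from words of length at most $r$.

For $k_1<\dots<k_r$, the coefficient of $\epsilon_{k_1a_1}\cdots\epsilon_{k_ra_r}$ in $Y_r$ is $n^{-r/2}P_{\mathbf a}(t_{k_1},\dots,t_{k_r})$, where

$$
P_{\mathbf a}(z)=\sum_{l_1,\dots,l_r}\lambda_{(a_1,l_1),\dots,(a_r,l_r)}\prod_iz_i^{\,l_i}.
$$

Products over distinct sets of signs are orthonormal. Therefore, for $n\ge C$,

$$
\langle Y_r^2\rangle_0\ge\sum_{\mathbf a}n^{-r}\sum_{k_1<\dots<k_r}P_{\mathbf a}(t_{k_1},\dots,t_{k_r})^2\ge c_0|\lambda^{(r)}|^2 .
$$

The last inequality holds because the discrete Gram matrix of the monomials converges to their Gram matrix on the simplex, which is positive definite and independent of $m$.

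By (A1), in the $L^2$ norm,

$$
\|Y_{r-1}\|\le\|Y_r\|+C\sqrt M\,|\lambda^{(r)}|\le C\sqrt M\,\|Y_r\|.
$$

Descending from $r=2q+1$ bounds every $|\lambda^{(r)}|$ in terms of $\|Y\|$, and yields

$$
\langle Y^2\rangle_0\ge\kappa:=(CM)^{-(2q+1)}.\tag{A2}
$$

**Choice of the arrays.** Draw $n^2$ independent arrays, and let $\langle\cdot\rangle_*$ be the sample average. By (A1) and the Chebyshev and Markov inequalities, with probability at least $1/2$,

$$
|\langle X\rangle_*|\le\frac{C\sqrt M}n,\qquad
\|\langle XX^{\mathsf T}\rangle_*-\langle XX^{\mathsf T}\rangle_0\|\le\frac{CM}n,\qquad
\langle|X|^4\rangle_*\le CM^2.
$$

Take $n$ to be a perfect square of order $C'M^{3q+3}$, with $C'$ large. Then $\langle Y^2\rangle_*\ge\kappa/2$ for every unit vector $\lambda$.

Suppose that $0$ lies outside the convex hull of the sampled vectors $X$. Some unit vector $\lambda$ then makes $Y$ positive on the whole sample, so that $\langle|Y|\rangle_*=\langle Y\rangle_*$. Hölder's inequality gives

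$$
(\kappa/2)^3\le\langle Y^2\rangle_*^3\le\langle|Y|\rangle_*^2\,\langle Y^4\rangle_*\le CM^3/n^2 .
$$

This is false for $C'$ large enough.

The required weights therefore exist. They solve a linear program with rational data of polynomial size, and a basic solution has at most $M+1$ nonzero weights. If the program is infeasible, one draws a new sample. This proves the lemma.

## Appendix B. Sensitivity of the modified dynamics

Write the modified equations as $dx=B(x)\,dt+\sum_aG_a(x)\,dW_a$. The list is fixed, and the starting point is arbitrary. For finite $N$ the coefficients have bounded derivatives, so the flow is smooth and its derivatives have all moments [22].

The coefficients of particle $i$ depend only on the particles at most two list steps away, of which there are at most $K^C$. Let $\bar y_i$ be the maximum of $|y_l|$ over these particles. We claim that

$$
|(DB\,y)_i|\le CK\bar y_i,\qquad\sum_a|(DG_a\,y)_i|^2\le C\bar y_i^2/K.\tag{B1}
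$$

Indeed, no pair term acts on $i$ unless $\nu_i\le2K$. In that case at most $2K$ listed neighbours are within range, because $\psi\ge1$ there. The bound $|\nabla\psi|\le C\psi$ shows that $s_{ij}$ varies by at most $C\bar y_i/K$. The velocities are at most $\sqrt2K$ and are Lipschitz functions of the momenta, uniformly in $K$.

Each pair force thus varies by at most $C\bar y_i$, and each noise coefficient by at most $C\bar y_i/K$. The position equation contributes $K|\delta\mathbf v_i|\le CK\bar y_i$. This proves (B1). For higher derivatives of the coefficients, the crude bound $K^C$ will suffice.

Introduce the weights

$$
\omega_i=2^{-|\mathbf r_{1i}(0)|/R},
$$

which change by at most a factor 4 over two list steps. Take $k\le k_0=2q+2$ directions $y^1,\dots,y^k$, each with $\max_i\omega_i|y_i^l|\le1$.

For a nonempty set $A\subset\{1,\dots,k\}$, let $y^A(t)$ be the mixed derivative of the flow in the directions indexed by $A$. It obeys

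$$
dy^A=\sum_\pi\Big\{D^{|\pi|}B\,[y^{A'}:A'\in\pi]\,dt+\sum_aD^{|\pi|}G_a\,[y^{A'}:A'\in\pi]\,dW_a\Big\},
$$

where $\pi$ runs over the partitions of $A$. Initially $y^{\{l\}}=y^l$, and the higher derivatives vanish. For $\lambda\ge1$, define

$$
\beta_A=\frac{2k_0\log K}{|A|},\qquad
M_A=\sup_{t\le t_*}e^{-|A|\lambda t}\max_i\ \omega_i^{|A|}\,\|y_i^A(t)\|_{L^{\beta_A}} .
$$

The exponent $\beta_A\ge2\log K$ is chosen so that a maximum over $K^C$ variables costs only a constant:

$$
\|\bar y^A_i\|_{L^{\beta_A}}\le K^{C/\beta_A}\max_l\|y^A_l\|_{L^{\beta_A}}\le C\max_l\|y^A_l\|_{L^{\beta_A}},
$$

where $l$ ranges over the particles within two list steps of $i$.

Consider first the partition with one block. By (B1), its drift contributes at most $CKM_A/\lambda$ to $M_A$. For the stochastic integral we use the Burkholder–Davis–Gundy inequality, whose constant in $L^\beta$ is at most $C\beta$ for $\beta\ge2$. Together with Minkowski's inequality and (B1), it gives a contribution of at most

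$$
C\beta_AM_A/\sqrt{K\lambda}\le CM_A/\sqrt\lambda .
$$

For the other partitions, Hölder's inequality applies because $\sum_{A'\in\pi}1/\beta_{A'}=1/\beta_A$. Altogether,

$$
M_A\le1+\Big(\frac{CK}\lambda+\frac C{\sqrt\lambda}\Big)M_A+K^C\sum_{|\pi|\ge2}\ \prod_{A'\in\pi}M_{A'} .
$$

Take $\lambda=C'K$, with $C'$ so large that the bracket is at most $1/2$. Induction on $|A|$ gives $M_A\le K^C$.

The observable $\phi_K$ and its derivatives are bounded by $K^C$. It depends only on particle 1 and its listed neighbours, whose weights are at least $1/2$. The chain rule and Hölder's inequality therefore give

$$
|D^ku_t[y^1,\dots,y^k]|\le e^{CK}\prod_{l=1}^k\max_i\omega_i|y_i^l|,\qquad1\le k\le2q+2.\tag{B2}
$$

Since $\omega_i\le1$ and $|u_t|\le K^C$, this proves (9).

## Appendix C. The remainder of one step

In the norm $\|\cdot\|_\infty$, the modified fields $V_0$ and $\sum_a\pm V_a$, together with their derivatives up to any fixed order, are bounded by $K^C$ for all choices of signs. Moreover, $\sum_aV_a^2$ is the average of $(\sum_a\pm V_a)^2$ over independent signs. Hence $\|L_Ku\|_k\le K^C\|u\|_{k+2}$. Iterating Dynkin's formula gives

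$$
\sup\Big|e^{hL_K}u-\sum_{k=0}^q\frac{h^k}{k!}L_K^ku\Big|\le K^Ch^{q+1}\|u\|_{2q+2}.\tag{C1}
$$

For the algorithm, fix all the signs and put $s=\sqrt h$. One step is a composition of at most $K^C$ maps of the form $x\mapsto x+sF(s,x)$, each of them a kick or a Runge–Kutta step. Every $F$ has derivatives in $(s,x)$ bounded by $K^C$, up to order $2q+2$.

Let $x^{(l)}(s)$ be the state after $l$ maps. Then

$$
\partial_s^kx^{(l+1)}=(1+sD_xF)\,\partial_s^kx^{(l)}+\mathcal R_k .
$$

The norm of $\mathcal R_k$ is at most $K^C$ times a polynomial in the norms of the derivatives of $x^{(l)}$ of orders $1,\dots,k-1$.

If $h\le K^{-C_1}$ with $C_1$ large, every product of successive factors $1+sD_xF$ has norm at most $e$. Induction on $k$ then gives $\|\partial_s^kx^{(l)}\|_\infty\le K^C$ for $1\le k\le2q+2$.

Apply Taylor's formula in $s$, through order $2q+1$, to the value of $u$ at the final state. The remainder is at most $K^Cs^{2q+2}\|u\|_{2q+2}$. After averaging over the signs, Result 1 identifies the Taylor polynomial with the sum in (C1). This proves (10).

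## Appendix D. Removal of the cut-offs

**Equilibrium estimates.** Let $\mathcal Z_k$ be the configurational partition function of $k$ particles in $\Lambda$. For $k<N$, Jensen's inequality gives

$$
\mathcal Z_{k+1}\ge\mathcal Z_k\,\ell^d\exp\Big(-\frac{\rho}{k_BT}\int U\Big).
$$

Since $U\ge0$, the joint density of any $k$ positions is at most $\mathcal Z_{N-k}/\mathcal Z_N\le(C\ell^{-d})^k$. Expanding the product $\prod_j[1+(e^{F(\mathbf r_{1j})}-1)]$, we obtain, for every $F\ge0$,

$$
\Big\langle\exp\sum_{j\ne1}F(\mathbf r_{1j})\Big\rangle\le C\exp\Big(C\int_\Lambda(e^F-1)\Big).\tag{D1}
$$

We use this bound three times.

- Take $F$ to be the indicator of the unit ball. Since the momenta are Gaussian and independent of the positions, the quantity $H_i=\sum_{j:\,|\mathbf r_{ij}|\le1}(1+|\mathbf p_j|)$, with $j=i$ included, has all moments bounded.
- Take $F=R^{-d}2^{-|\mathbf r|/R}$. Every fixed moment of $S=\sum_i\omega_i$ is then at most $K^C$.
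- Take $F=2^{-d}\psi\log K$, for which convexity gives $e^F-1\le K\psi$. The full sum $\bar\nu_i=\sum_{j\ne i}\psi(\mathbf r_{ij})$ then exceeds $K$ with probability at most $C\exp(CK-2^{-d}K\log K)$.

**Bad particles.** Along the exact trajectory, call $j$ *bad at time $t$* if one of the four numbers

$$
\bar\nu_j(0),\qquad\bar\nu_j(t),\qquad|\mathbf p_j(t)|,\qquad\frac1{t_*}\int_0^{t_*}|\mathbf p_j(s)|\,ds
$$

exceeds $K$. By stationarity, the last two have Gaussian tails; for the time average this follows from Jensen's inequality. A given particle is therefore bad with probability at most $e^{CK-c_0K\log K}$.

Let $\mathcal D_i(t)$ be the event that some particle within distance 1 of $i$ at time $t$, possibly $i$ itself, is bad. Exchangeability and the Cauchy–Schwarz inequality give

$$
\mathrm{Prob}(\mathcal D_1)\le\langle H_1\mathbf 1_{\{1\text{ is bad}\}}\rangle\le e^{CK-c_0K\log K}.\tag{D2}
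$$

Outside $\mathcal D_i(t)$, particle $i$ and every $j$ within its range are uncrowded, and their initial distance is at most $1+2Kt_*=R$. Thus $i\sim j$. Also $s_{ij}=1$, $\mathbf v_i=\mathbf p_i$ and $\mathbf v_j=\mathbf p_j$.

On this complementary event, the drift of $i$ and the noise coefficients of all pairs containing $i$ are the same in $L$ and $L_K$. For $i=1$, we also have $\phi=\phi_K$.

**Comparison of the two dynamics.** The drift of particle $i$ is at most $CH_i^2$ in both dynamics, and at most $H_i$ noises act on it. By (B2), any first or second derivative of $u_t$ that involves particle $i$ is at most $e^{CK}\omega_i$. Setting $z_i=\mathbf 1_{\mathcal D_i}H_i^C$, we obtain

$$
|(L-L_K)u_{t-s}(x_s)|\le e^{CK}\sum_i\omega_iz_i(s),\qquad|\phi(x_t)-\phi_K(x_t)|\le Cz_1(t).\tag{D3}
$$

Hölder's inequality gives $(\sum_i\omega_iz_i)^2\le S^{3/2}(\sum_i\omega_iz_i^4)^{1/2}$. Exchanging the labels 1 and $i$ shows that $\langle\omega_iz_i^4\rangle=\langle\omega_iz_1^4\rangle$. Hence, by the moment bounds above and (D2),

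$$
\Big\langle\Big(\sum_i\omega_iz_i\Big)^2\Big\rangle\le\langle S^3\rangle^{1/2}\langle Sz_1^4\rangle^{1/2}\le e^{CK-c_0K\log K}.\tag{D4}
$$

The same bound holds for $\langle z_1^2\rangle$, since $\omega_1=1$.

Finally, apply Itô's formula to $u_{t-s}(x_s)$ at fixed $x_0$:

$$
\langle\phi_K(x_t)\mid x_0\rangle-u_t(x_0)=\int_0^t\big\langle(L-L_K)u_{t-s}(x_s)\mid x_0\big\rangle\,ds .
$$

Taking $L^2$ norms and using (D3) and (D4) proves (11).
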